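\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Dimension growth and property $A$]
{Subexponential dimension growth and property $A$ by shifting a geometric sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54F45; Secondary 20F69, 51F99}
\keywords{asymptotic dimension growth, property $A$, geometric sum}

\begin{document}
\begin{abstract}
We deduce Ozawa's theorem, that subexponential asymptotic dimension growth
implies Yu's property $A$, from a single identity for a finite geometric sum.
\end{abstract}
\maketitle

Throughout, $X$ is an arbitrary metric space, $B(x,r)=\{y : d(x,y)\le r\}$,
and $\|\cdot\|$ is the norm of $\ell_1(X)$. As in \cite{ozawa}, to establish
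property $A$ for $X$ we have to produce maps $\zeta^n\colon X\to\ell_1(X)$,
$n=1,2,\dots$, with the following properties.
\begin{enumerate}
\item\label{c1} Each $\zeta^n_x$ is a probability measure.
\item\label{c2} Each $\zeta^n_x$ is supported in $B(x,S_n)$, where the radius
$S_n<\infty$ does not depend on $x$.
\item\label{c3} For fixed $R$, the distances $\|\zeta^n_x-\zeta^n_y\|$ tend to
$0$ as $n\to\infty$, uniformly over the pairs with $d(x,y)\le R$.
\end{enumerate}
(Yu's own formulation is treated in Remark~\ref{rem:yu}.)
For a cover $\cU$ of $X$ by non-empty sets, let $m(\cU)$ be the largest number
of members having a point in common. Let $L(\cU)$ be the supremum of the numbers
$\lambda$ for which every set of diameter at most $\lambda$ lies in a member.
Following \cite{dranishnikov}, we write $\ad_X(\lambda)+1$ for the least value of
$m(\cU)$ among the covers with $L(\cU)\geq\lambda$ and
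$\sup_{U\in\cU}\diam U<\infty$. Subexponential asymptotic dimension growth means
that
\[
\lim_{\lambda\to\infty}\bigl(\ad_X(\lambda)+1\bigr)^{1/\lambda}=1 .
\]
The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Ozawa \cite{ozawa}]\label{thm}
If the asymptotic dimension growth of $X$ is subexponential, then $X$ has
property $A$.
\end{theorem}

The case of polynomial growth is due to Dranishnikov \cite{dranishnikov}.
Ozawa, using a method he attributes to Kaimanovich, averages over $k$ the uniform
measures on the families $\{U\in\cU : B(x,k)\subset U\}$. He encloses each
family at a nearby point between two families at $x$, computes the distance
between uniform measures, and controls the resulting ratios by the
arithmetic--geometric mean inequality and a telescoping product.
Oppenheim \cite{oppenheim} gave a second proof, stated for spaces of bounded
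geometry, in which $U$ has weight $e^{d(x,X\setminus U)/t}-1$. He estimates the
variation of these weights one at a time. This leaves an error term proportional
to the multiplicity, which he absorbs by means of an intermediate property,
asymptotically large depth. Related estimates for covers, based on powers of
$d(x,X\setminus U)$ and on random partitions, appear in \cite{licht} and
\cite{cf}, respectively.

The proof below needs no mean inequality, no estimate for the variation of a
weight, and no error term. We form a finite geometric sum and shift it by one
step. The shifted sum lies below the sums at all nearby points, and an identity
shows that it retains almost all of the mass.

\begin{proof}
The families of sets used here are Ozawa's, and the weights are a discrete,
truncated form of Oppenheim's. The shift is borrowed from the familiar
construction of an adapted norm: if $\|T^N\|\le q^N$, then the operator $T$ has
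norm at most $q$ with respect to $\sum_{k<N}q^{-k}\|T^kv\|$.

Fix $n$ and put $q=1+1/n$. By hypothesis, $\ad_X(3nN)+1\le q^N$ for some integer
$N\geq1$. Hence there is a cover $\cU$ by sets of diameter at most some $S_n$
such that $m(\cU)\le q^N$ and every ball $B(x,nN)$ lies in a member. Pick a point
$z_U$ in each $U\in\cU$, and define
\[
\mu_x^k=\sum_{U\supset B(x,kn)}\delta_{z_U},\qquad
\eta_x=\sum_{k=0}^{N-1}q^k\mu_x^k,\qquad
\theta_x=\sum_{k=0}^{N-1}q^k\mu_x^{k+1}.
\]
Then $\zeta^n_x=\eta_x/\|\eta_x\|$ satisfies (\ref{c1}) and (\ref{c2}).
The norm $\|\mu_x^k\|$ counts the members containing $B(x,kn)$, so
\begin{equation}\label{mass}
q\|\theta_x\|-\|\eta_x\|=q^N\|\mu_x^N\|-\|\mu_x^0\|\geq q^N-m(\cU)\geq0.
\tag{$*$}
\end{equation}

Now let $d(x,y)\le n$, and name the points so that $\|\eta_x\|\geq\|\eta_y\|$.
The ball $B(x,(k+1)n)$ contains both $B(x,kn)$ and $B(y,kn)$, whence
$\theta_x\le\eta_x$ and $\theta_x\le\eta_y$. Thus the measure
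$\nu=\theta_x/\|\eta_x\|$ lies below both $\zeta^n_x$ and $\zeta^n_y$, and
$\|\nu\|\geq1/q$ by \eqref{mass}. Therefore
\[
\|\zeta^n_x-\zeta^n_y\|\le\|\zeta^n_x-\nu\|+\|\zeta^n_y-\nu\|
=2(1-\|\nu\|)\le\frac{2}{n+1},
\]
which gives (\ref{c3}).
\end{proof}

\begin{remark}\label{rem:yu}
Given $R,\varepsilon>0$, Yu's definition \cite{yu} asks for finite sets
$A_x\subset B(x,S)\times\IN$, with $S$ independent of $x$, such that
$(x,1)\in A_x$ and $|A_x\triangle A_y|<\varepsilon|A_x\cap A_y|$ whenever
$d(x,y)\le R$. These are also supplied by \eqref{mass}, without bounded geometry
and without normalizing. The function $n^N\eta_x$ takes integer values, and we
put
\[
A_x=\{(z,j) : 1\le j\le n^N\eta_x(z)\}.
\]
For any $x,y$ with $d(x,y)\le n$ we have $\theta_x\le\eta_x$ and
$\theta_x\le\eta_y$, so
\[
|A_x\cap A_y|\geq n^N\|\theta_x\|\geq|A_x|/q .
\]
By symmetry, $|A_x\triangle A_y|\le(2/n)|A_x\cap A_y|$. Since
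$|A_x\cap A_y|\geq n^N\|\theta_x\|\geq n$, adjoining $(x,1)$ to each $A_x$ raises
the constant $2/n$ to at most $4/n$. It remains to take $n>\max\{R,4/\varepsilon\}$.
\end{remark}

\begin{remark}
The proof calls for just one value of $N$ for each $n$. As $\ad_X$ is
non-decreasing, the limit in the hypothesis may therefore be replaced by a lower
limit.
\end{remark}

\end{document}
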